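\documentclass[reqno]{amsart}
\usepackage{amssymb}
\usepackage{cite}
\allowdisplaybreaks

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}{Remark}[section]
\numberwithin{equation}{section}

\newcommand{\bu}{{\mathbf u}}
\newcommand{\bv}{{\mathbf v}}
\newcommand{\ff}{{\mathbf f}}
\newcommand{\bE}{{\mathbf E}}
\newcommand{\bH}{{\mathbf H}}
\newcommand{\bJ}{{\mathbf J}}
\newcommand{\bS}{{\mathbf S}}
\newcommand{\U}{{\mathbf U}}
\newcommand{\V}{{\mathbf V}}
\newcommand{\F}{{\mathbf F}}
\newcommand{\G}{{\mathbf G}}
\newcommand{\W}{{\mathbf W}}
\newcommand{\Z}{{\mathbf Z}}
\newcommand{\D}{{\mathbf D}}
\newcommand{\I}{{\mathbf I}}
\newcommand{\R}{{\mathbf R}}
\newcommand{\A}{{\mathcal A}}
\newcommand{\OO}{{\mathcal O}}
\newcommand{\B}{{\mathbb B}}
\newcommand{\T}{{\mathbb T}}
\newcommand{\dv}{\operatorname{div}}
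\newcommand{\cu}{\operatorname{curl}}
\newcommand{\dif}{{\rm d}}
\newcommand{\p}{\partial}
\newcommand{\pa}{\partial^\alpha_x}
\newcommand{\ep}{\epsilon}

\begin{document}

\title[A short proof of the MHD approximation]
{A short proof of the convergence of the electromagnetic fluid system to the
full compressible magnetohydrodynamic equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Jiang and Li showed that, for well-prepared data, smooth solutions of the
electromagnetic fluid system converge to a solution of the full compressible
magnetohydrodynamic equations, with an explicit rate, as the dielectric constant
vanishes. We give a short proof of their theorem. Existence, uniqueness and the
rate are all deduced from one inequality for the spatial operator, in which
neither time nor the dielectric constant appears.
\end{abstract}

\maketitle

\section{Introduction and Main Results}\label{S1}

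A conducting fluid interacts with the electromagnetic field through the Lorentz
force, the Joule heating and Ohm's law. Consider a viscous, heat-conducting
perfect gas with negligible charge density on the torus
$\T^3=(\mathbb R/2\pi\mathbb Z)^3$. With the gas constant, the specific heat, the
electric conductivity and the magnetic permeability set equal to one, its motion
obeys the electromagnetic fluid system (see \cite{K,JL})
\begin{align}
&\p_t\rho+\dv(\rho\bu)=0,\label{a1}\\
&\rho(\p_t\bu+\bu\cdot\nabla\bu)+\nabla(\rho\theta)
   =\dv\Psi(\bu)+\bJ\times\bH,\label{a2}\\
&\rho(\p_t\theta+\bu\cdot\nabla\theta)+\rho\theta\dv\bu
   =\kappa\Delta\theta+\Psi(\bu):\nabla\bu+|\bJ|^2,\label{a3}\\
&\ep\p_t\bE-\cu\bH+\bJ=0,\qquad \bJ=\bE+\bu\times\bH,\label{a4}\\
&\p_t\bH+\cu\bE=0,\qquad \dv\bH=0.\label{a5}
\end{align}
Here $\rho$, $\bu$ and $\theta$ are the density, velocity and temperature, $\bE$
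and $\bH$ are the electric and magnetic fields, $\bJ$ is the current, and $\ep>0$
is the dielectric constant. The viscous stress is
$\Psi(\bu)=\mu(\nabla\bu+\nabla\bu^\top)+\lambda(\dv\bu)\I_3$, and the constants
$\mu$, $2\mu+3\lambda$ and $\kappa$ are positive.

The magnetohydrodynamic approximation consists in dropping the displacement
current $\ep\p_t\bE$. Then $\bJ=\cu\bH$, and one is left with the full
compressible magnetohydrodynamic equations
\begin{align}
&\p_t\rho^0+\dv(\rho^0\bu^0)=0,\label{b1}\\
&\rho^0(\p_t\bu^0+\bu^0\cdot\nabla\bu^0)+\nabla(\rho^0\theta^0)
   =\dv\Psi(\bu^0)+\cu\bH^0\times\bH^0,\label{b2}\\
&\rho^0(\p_t\theta^0+\bu^0\cdot\nabla\theta^0)+\rho^0\theta^0\dv\bu^0
   =\kappa\Delta\theta^0+\Psi(\bu^0):\nabla\bu^0+|\cu\bH^0|^2,\label{b3}\\
&\p_t\bH^0-\cu(\bu^0\times\bH^0)=-\cu\cu\bH^0,\qquad\dv\bH^0=0.\label{b4}
\end{align}
The electric field is recovered from
\begin{equation}\label{ohm}
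\bE^0=\cu\bH^0-\bu^0\times\bH^0.
\end{equation}

In two dimensions this approximation was justified by Kawashima and Shizuta
\cite{KS1,KS2}. On $\T^3$, Jiang and Li treated isentropic flows in \cite{JL1},
the system \eqref{a1}--\eqref{a5} in \cite{JL}, and flows without viscosity and
heat conduction in \cite{JL2}. Our aim is to give a simpler proof of the main
theorem of \cite{JL}, with the same hypotheses and the same conclusion.

That theorem starts from a smooth solution of the limit equations. As in
\cite{JL}, we take the one supplied by the theory of Vol'pert and Hudjaev.

\begin{prop}[\cite{VH}]\label{Pa}
Let $s>7/2$ be an integer, and let
$\rho^0_0,\bu^0_0,\theta^0_0,\bH^0_0\in H^{s+2}(\T^3)$ with $\rho^0_0>0$,
$\theta^0_0>0$ and $\dv\bH^0_0=0$. With these initial data,
\eqref{b1}--\eqref{b4} has a unique classical solution on a maximal interval
$[0,T_*)$, $0<T_*\le+\infty$, such that $\rho^0>0$, $\theta^0>0$ and
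\[
\rho^0\in C^l([0,T_*);H^{s+2-l}),\qquad
\bu^0,\theta^0,\bH^0\in C^l([0,T_*);H^{s+2-2l}),\qquad l=0,1.
\]
\end{prop}

We write $\|\cdot\|_s$ for the norm of $H^s=H^s(\T^3)$.

\begin{thm}[Jiang and Li \cite{JL}]\label{th}
Let $s$ and $(\rho^0,\bu^0,\theta^0,\bH^0)$ be as in Proposition \ref{Pa}, and
define $\bE^0$ by \eqref{ohm}. For every $L_0>0$ and $T_0\in(0,T_*)$ there are
$L>0$ and $\ep_0>0$ with the following property. Let $0<\ep\le\ep_0$, and let
$(\rho^\ep_0,\bu^\ep_0,\theta^\ep_0,\bE^\ep_0,\bH^\ep_0)\in H^s$ satisfy
$\rho^\ep_0>0$, $\theta^\ep_0>0$, $\dv\bH^\ep_0=0$ and
\begin{equation}\label{data}
\|(\rho^\ep_0-\rho^0_0,\bu^\ep_0-\bu^0_0,\theta^\ep_0-\theta^0_0,
\bH^\ep_0-\bH^0_0)\|_s+\sqrt\ep\,\|\bE^\ep_0-\bE^0(0)\|_s\le L_0\ep.
\end{equation}
Then \eqref{a1}--\eqref{a5} has exactly one solution
$(\rho^\ep,\bu^\ep,\theta^\ep,\bE^\ep,\bH^\ep)\in C([0,T_0];H^s)$ with these
initial data and with positive density and temperature. This solution is
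classical, with $\rho^\ep,\bE^\ep,\bH^\ep\in C^1([0,T_0];H^{s-1})$ and
$\bu^\ep,\theta^\ep\in C^1([0,T_0];H^{s-2})$, and for all $t\in[0,T_0]$,
\begin{equation}\label{rate}
\|(\rho^\ep-\rho^0,\bu^\ep-\bu^0,\theta^\ep-\theta^0,\bH^\ep-\bH^0)(t)\|_s
+\sqrt\ep\,\|(\bE^\ep-\bE^0)(t)\|_s\le L\ep.
\end{equation}
\end{thm}

\begin{rem}
By \eqref{rate}, the electric field converges at the rate $\sqrt\ep$ uniformly in
time. The bound \eqref{unif} below gives the rate $\ep$ in $L^2(0,T_0;H^s)$.
\end{rem}

Let us compare the two proofs. In \cite{JL} the equations for the error are
expanded, symmetrized, and solved locally by means of \cite{VH}. They are then
estimated term by term. There are twenty source terms in the momentum and
temperature equations, and the argument uses eleven commutators and fifteen small
parameters. The Joule heating produces, in addition, a fourth power of the
electric error. Two observations allow us to avoid these computations.

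First, \eqref{rate} makes the whole error, the electric field included, of size
$\sqrt\ep$ in the \emph{unweighted} $H^s$ norm. The proof can therefore be carried
out in a fixed ball of $H^s$. On such a ball any smooth function of the unknowns
and their gradients is Lipschitz from $H^s$ to $H^{s-1}$, and a parabolic equation
tolerates this loss of one derivative. Hence convection, pressure, the Lorentz
force and both heating terms in \eqref{a2}--\eqref{a3} can be put into one
function whose form plays no role.

Second, once $\bE^0$ is kept as an unknown, the two systems have the \emph{same}
spatial operator $\A$. The whole problem reduces to a one-sided Lipschitz bound
for $\A$ whose right-hand side does not contain the electric field (Lemma
\ref{key}). Used in $H^s$ on a Galerkin approximation, it gives existence on
$[0,T_0]$ together with the rate. Used in $H^3$, it gives uniqueness. We need no
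symmetrizer, and no local existence or continuation theorem for
\eqref{a1}--\eqref{a5}.

Several ingredients are not new. From \cite{JL1,JL,JL2} we keep the
$\ep$-weighted energy of the error and the use of the Ohmic damping to absorb the
electric error, and from \cite{JL} the use of viscosity to control the density.
Treating the coupling between hyperbolic and parabolic unknowns as a source term
is standard; see Kawashima \cite{K}. The Galerkin construction of smooth solutions
from a one-sided bound is in the spirit of Kato and Lai \cite{KL}; compare also
the locally monotone operators of \cite{Liu}. The idea of proving an error
estimate inside a bounded set, and deducing from it that the solution lives as
long as the limit does, is familiar from Yong's work on relaxation limits \cite{Y}.

The vanishing of the displacement current has been studied in other settings as
well. Fan, Li and Nakamura \cite{FLN} combined it with the low Mach number limit
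in a bounded domain. For incompressible fluids we mention Donatelli and Spirito
\cite{DS}, Kim, Kim and Lee \cite{KKL}, who describe the initial layer of the
electric field, and Houamed, Ibrahim and Said-Houari \cite{HIS}, who consider
small global solutions. The limit equations in these works are incompressible, so
they do not cover Theorem \ref{th}.

\medskip
We close this section with our notation and the standard calculus inequalities
that we use (see \cite{KM} or \cite[Chapter 2]{M}).

(1) The inner product and norm of $L^2(\T^3)$, for scalar, vector or matrix valued
functions, are $\langle\cdot,\cdot\rangle$ and $\|\cdot\|$. We put
$\langle g,h\rangle_m=\sum_{|\alpha|\le m}\langle\pa g,\pa h\rangle$ and
$\|g\|_m^2=\langle g,g\rangle_m$. (An equivalent norm would only change $L_0$ and
$L$.) After one integration by parts, $\langle\cdot,\cdot\rangle_m$ extends to
$H^{m-1}\times H^{m+1}$ for $m\ge1$, with
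\begin{equation}\label{dual}
|\langle g,h\rangle_m|\le C\|g\|_{m-1}(\|h\|_m+\|\nabla h\|_m).
\end{equation}

(2) For $k\ge2$, the space $H^k$ is an algebra and is embedded in $C(\T^3)$. For
$m\ge3$ and $|\alpha|\le m$,
\begin{equation}\label{comm}
\|\pa(ag)-a\,\pa g\|\le C\|a\|_m\|g\|_{m-1}.
\end{equation}

(3) If $k\ge2$ and $\Phi$ is smooth on $\mathbb R^d$, then $w\mapsto\Phi(w)$ maps
bounded sets of $H^k$ to bounded sets of $H^k$. Applying this to $\Phi'$ in
$\Phi(w)-\Phi(\bar w)=\int_0^1\Phi'(\bar w+\tau(w-\bar w))(w-\bar w)\,\dif\tau$,
we get
\begin{equation}\label{lip}
\|\Phi(w)-\Phi(\bar w)\|_k\le C_M\|w-\bar w\|_k
\qquad\text{if }\|w\|_k,\|\bar w\|_k\le M.
\end{equation}
If $\Phi$ is smooth only on $\{w_1>0\}$, a cut-off shows that both statements hold
for functions whose first component is at least $1/M$.

\medskip
Section \ref{S2} puts the two systems into a common form and sets up the
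approximate error system. Section \ref{S3} contains the uniform estimate and the
proof of Theorem \ref{th}.

\section{The error system and its approximate solutions}\label{S2}

Put $\bv=(\bu,\theta)$ and $\W=(\rho,\bv,\bE,\bH)$. We regard $\nabla\bv$ as a
$4\times3$ matrix and take divergences row by row. Define a constant linear map
$\B$ on such matrices by
\[
\B\nabla\bv=\begin{pmatrix}\mu\nabla\bu+(\mu+\lambda)(\dv\bu)\I_3\\
\kappa\nabla\theta\end{pmatrix},
\qquad\text{so that}\quad
\dv(\B\nabla\bv)=\begin{pmatrix}\dv\Psi(\bu)\\ \kappa\Delta\theta\end{pmatrix}.
\]
Since $3(\mu+\lambda)=\mu+(2\mu+3\lambda)>0$, we have pointwise
\begin{equation}\label{ell}
\B\nabla\bv:\nabla\bv\ge\min\{\mu,\kappa\}\,|\nabla\bv|^2.
\end{equation}
After division by $\rho$, equations \eqref{a2}--\eqref{a3} become
$\p_t\bv=\dv(\rho^{-1}\B\nabla\bv)+\ff(\W,\nabla\W)$, where
\[
\ff(\W,\nabla\W)=\frac{(\B\nabla\bv)\nabla\rho}{\rho^2}-\bu\cdot\nabla\bv
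+\frac1\rho\begin{pmatrix}-\nabla(\rho\theta)+\bJ\times\bH\\
-\rho\theta\dv\bu+\Psi(\bu):\nabla\bu+|\bJ|^2\end{pmatrix}
\]
and $\bJ=\bE+\bu\times\bH$. All we shall use is that $\ff$ is a smooth function of
its arguments for $\rho>0$. Set
\[
\A(\W)=\begin{pmatrix}-\dv(\rho\bu)\\
\dv(\rho^{-1}\B\nabla\bv)+\ff(\W,\nabla\W)\\
\cu\bH-\bE-\bu\times\bH\\ -\cu\bE\end{pmatrix},
\qquad \D^\ep=\operatorname{diag}(1,\I_4,\ep\I_3,\I_3).
\]
The constraint $\dv\bH=0$ is propagated by $\p_t\bH=-\cu\bE$. So for our data the
system \eqref{a1}--\eqref{a5} is equivalent to
\begin{equation}\label{sys}
\D^\ep\p_t\W=\A(\W).
\end{equation}
For $M\ge1$ let
\[
\OO^m_M=\{\W\in H^m:\ \|\W\|_m\le M,\ \rho\ge1/M\}.
\]
If $m\ge3$ and $\W,\bar\W\in\OO^m_M$, then \eqref{lip}, with $k=m-1$ and
$w=(\W,\nabla\W)$, gives
\begin{align}
\|\ff(\W,\nabla\W)-\ff(\bar\W,\nabla\bar\W)\|_{m-1}
 &\le C_M\|\W-\bar\W\|_m,\label{flip}\\
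\|\A(\W)-\A(\bar\W)\|_{m-2}&\le C_M\|\W-\bar\W\|_m.\label{Alip}
\end{align}

From now on $T_0<T_*$ is fixed, and we note that $s\ge4$. The function
$\W^0=(\rho^0,\bv^0,\bE^0,\bH^0)$ lies in $C([0,T_0];H^{s+1})$. The limit
equations \eqref{b1}--\eqref{ohm} state that it solves \eqref{sys} with $\ep=0$.
Therefore $\W=\W^0+\Z$ solves \eqref{sys} if and only if $\Z$ solves the error
system
\begin{equation}\label{err}
\D^\ep\p_t\Z=\A(\W^0+\Z)-\A(\W^0)-\ep\R,\qquad \R=(0,0,\p_t\bE^0,0).
\end{equation}
Its initial value is
$\Z^\ep_0=(\rho^\ep_0,\bu^\ep_0,\theta^\ep_0,\bE^\ep_0,\bH^\ep_0)-\W^0(0)$.

Proposition \ref{Pa} gives $\R\in C([0,T_0];H^{s-1})$. We need one more
derivative, and the magnetic diffusion provides it. Let $P_n$ be the projection
onto the Fourier modes of frequency at most $n$. It is orthogonal in every $H^m$
and commutes with derivatives and with constant matrices.

\begin{lem}\label{reg}
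We have $\p_t\bE^0\in L^2(0,T_0;H^s)$.
\end{lem}

\begin{proof}
By \eqref{b4}, $\p_t\bH^0-\Delta\bH^0=\mathbf h$ with
$\mathbf h=\cu(\bu^0\times\bH^0)\in C([0,T_0];H^{s+1})$. Apply $P_n$ and take the
squared $H^{s+1}$ norm of both sides to get
\[
\|P_n\p_t\bH^0\|_{s+1}^2+\frac{\dif}{\dif t}\|P_n\nabla\bH^0\|_{s+1}^2
\le\|\mathbf h\|_{s+1}^2.
\]
Since $\bH^0_0\in H^{s+2}$, integrating and letting $n\to\infty$ gives
$\p_t\bH^0\in L^2(0,T_0;H^{s+1})$. The claim follows from \eqref{ohm}, because
$\p_t(\bu^0\times\bH^0)\in C([0,T_0];H^s)$.
\end{proof}

The functions $\rho^0$ and $\theta^0$ have positive minima on
$[0,T_0]\times\T^3$. By Sobolev's embedding we can thus fix $\delta>0$ and
$M\ge1$, independent of $\ep$, such that for $t\in[0,T_0]$ and
$\|\Z\|_s\le\delta$,
\begin{equation}\label{ball}
\W^0(t)\in\OO^{s+1}_M,\qquad \W^0(t)+\Z\in\OO^s_M,
\end{equation}
and $\W^0(t)+\Z$ has positive temperature. We approximate \eqref{err} by
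\begin{equation}\label{gal}
\D^\ep\p_t\Z_n=P_n\big[\A(\W^0+\Z_n)-\A(\W^0)-\ep\R\big],
\qquad \Z_n(0)=P_n\Z^\ep_0,
\end{equation}
viewed as an ordinary differential equation in the open ball $\|\Z_n\|_s<\delta$
of the finite-dimensional space $P_nH^s$. By \eqref{Alip}, its right-hand side is
continuous in $t$ and Lipschitz in $\Z_n$. By \eqref{data},
$\|\Z_n(0)\|_s\le L_0\sqrt\ep$ for $\ep\le1$. Hence, if also
$L_0\sqrt\ep<\delta$, the problem \eqref{gal} has a unique maximal $C^1$ solution.
It exists on all of $[0,T_0]$ unless it approaches the boundary of the ball.

\section{Uniform estimates and proof of Theorem \ref{th}}\label{S3}

We write the components of an error as $\Z=(N,\V,\F,\G)$ with $\V=(\U,\Theta)$, in
the order of $\W=(\rho,\bv,\bE,\bH)$. The theorem will follow from the next
proposition.

\begin{prop}\label{P31}
{\rm(i)} There are $M_1>0$ and $\ep_0>0$, independent of $n$ and $\ep$, such that
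if $0<\ep\le\ep_0$ and \eqref{data} holds, then the solution of \eqref{gal} exists
on $[0,T_0]$ and satisfies there $\|\Z_n(t)\|_s\le\delta/2$ and
\begin{equation}\label{unif}
\|(N_n,\V_n,\G_n)(t)\|_s^2+\ep\|\F_n(t)\|_s^2
+\int_0^t\|(\nabla\V_n,\F_n)\|_s^2\,\dif\tau\le M_1\ep^2.
\end{equation}

{\rm(ii)} For each $\ep>0$, two solutions of \eqref{sys} in $C([0,T_0];H^4)$ with
positive densities and the same initial value coincide.
\end{prop}

\begin{proof}[Proof of Theorem \ref{th}]
Uniqueness is part (ii). For existence, fix $\ep\le\ep_0$. By (i), \eqref{gal} and
\eqref{Alip}, the sequence $\Z_n$ is bounded in
$C([0,T_0];H^s)\cap C^1([0,T_0];H^{s-2})$. By interpolation and the theorems of
Rellich and Arzel\`a--Ascoli, a subsequence converges in $C([0,T_0];H^{s-1})$ to
some $\Z$. Using \eqref{Alip} with $m=s-1\ge3$, we pass to the limit in the
time-integrated form of \eqref{gal}. Thus $\Z$ solves \eqref{err}, and
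$\W=\W^0+\Z$ solves \eqref{sys} with the prescribed data. By weak lower
semicontinuity, $\Z$ satisfies both bounds in (i) for every $t$. This gives
\eqref{rate} and the positivity of $\rho$ and $\theta$. It also gives
$\W\in L^\infty(0,T_0;H^s)$ and $\bv\in L^2(0,T_0;H^{s+1})$.

Continuity in time with values in $H^s$ is now read off from the equations.
\begin{itemize}
\item The equation for $\bv$ gives $\p_t\bv\in L^2(0,T_0;H^{s-1})$, and
$L^2(0,T_0;H^{s+1})\cap H^1(0,T_0;H^{s-1})$ is contained in $C([0,T_0];H^s)$; see
\cite[Chapter 1, Theorem 3.1]{LM}.
\item The pair $(\bE,\bH)$ solves Maxwell's equations with data in $H^s$ and
source $\bJ\in L^\infty(0,T_0;H^s)$. By Duhamel's formula it lies in
$C([0,T_0];H^s)$.
\item For $|\alpha|\le s$, \eqref{a1} and \eqref{comm} give
$(\p_t+\bu\cdot\nabla)\pa\rho\in L^2(0,T_0;L^2)$. Composing with the flow of
$\bu\in C([0,T_0];C^2)$ turns $\p_t+\bu\cdot\nabla$ into $\p_t$, so
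$\pa\rho\in C([0,T_0];L^2)$.
\end{itemize}
Hence $\W\in C([0,T_0];H^s)$. The stated regularity of $\p_t\W$ follows from
\eqref{sys}, and the solution is classical because $s\ge4$.
\end{proof}

Both parts of Proposition \ref{P31} come from the following inequality, which
involves neither $t$ nor $\ep$.

\begin{lem}\label{key}
Let $m\ge3$ be an integer and $M\ge1$. There are constants $K\ge1$ and $c,C>0$,
depending only on $m,M,\mu,\lambda,\kappa$, such that the following holds with
$\Lambda=\operatorname{diag}(1,\I_4,K\I_3,K\I_3)$. If
$\W\in\OO^m_M\cap H^{m+1}$, $\bar\W\in\OO^{m+1}_M$ and
$\Z=\W-\bar\W=(N,\V,\F,\G)$, then
\begin{equation}\label{one}
2\big\langle\A(\W)-\A(\bar\W),\Lambda\Z\big\rangle_m
+c\|\nabla\V\|_m^2+\|\F\|_m^2\le C\|(N,\V,\G)\|_m^2.
\end{equation}
\end{lem}

\begin{proof}
Write $\A(\W)-\A(\bar\W)=(A_1,A_2,A_3,A_4)$ and
$Q=\|\Z\|_m(\|\Z\|_m+\|\nabla\V\|_m)$, and let $|\alpha|\le m$.

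\emph{The density.} We have
\[
A_1=-\bu\cdot\nabla N-\rho\dv\U-\U\cdot\nabla\bar\rho-N\dv\bar\bu.
\]
We apply \eqref{comm} to the first term. For the other three we use that $H^m$ is
an algebra and that $\|\W\|_m,\|\bar\W\|_{m+1}\le M$. This gives
\[
\|\pa A_1+\bu\cdot\nabla\pa N\|\le C(\|\Z\|_m+\|\nabla\V\|_m).
\]
Moreover
$-2\langle\bu\cdot\nabla\pa N,\pa N\rangle=\langle(\dv\bu)\pa N,\pa N\rangle
\le C\|N\|_m^2$. Hence
\begin{equation}\label{e1}
\langle A_1,N\rangle_m\le CQ.
\end{equation}

\emph{The velocity and the temperature.} We have
$A_2=\dv\bS+\ff(\W,\nabla\W)-\ff(\bar\W,\nabla\bar\W)$, where
\[
\bS=\rho^{-1}\B\nabla\V+(\rho^{-1}-\bar\rho^{-1})\B\nabla\bar\bv.
\]
We apply \eqref{comm} to the first term of $\bS$. For the second we use
\eqref{lip} and $\|\bar\W\|_{m+1}\le M$. This gives
\[
\|\pa\bS-\rho^{-1}\B\nabla\pa\V\|\le C\|\Z\|_m.
\]
Since $\rho\le C$, it follows from \eqref{ell} that, for some $c>0$,
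\[
\langle\dv\bS,\V\rangle_m=-\langle\bS,\nabla\V\rangle_m
\le-c\|\nabla\V\|_m^2+CQ.
\]
By \eqref{dual} and \eqref{flip}, the difference of the two values of $\ff$
contributes at most $CQ$. Hence
\begin{equation}\label{e2}
\langle A_2,\V\rangle_m\le-c\|\nabla\V\|_m^2+CQ.
\end{equation}
Adding \eqref{e1} and \eqref{e2} and using Young's inequality, we find a constant
$C_1$ such that
\begin{equation}\label{fluid}
2\langle A_1,N\rangle_m+2\langle A_2,\V\rangle_m+c\|\nabla\V\|_m^2
\le C_1\|(N,\V,\G)\|_m^2+C_1\|\F\|_m^2.
\end{equation}

\emph{The electromagnetic field.} We have
$A_3=\cu\G-\F-\U\times\bH-\bar\bu\times\G$ and $A_4=-\cu\F$. Since
$\langle\cu\G,\F\rangle_m=\langle\cu\F,\G\rangle_m$,
\begin{align}
2\langle A_3,\F\rangle_m+2\langle A_4,\G\rangle_m
&=-2\|\F\|_m^2-2\langle\U\times\bH+\bar\bu\times\G,\F\rangle_m\nonumber\\
&\le-\|\F\|_m^2+C\|(\V,\G)\|_m^2.\label{field}
\end{align}
Multiplying \eqref{field} by $K=C_1+1$ and adding \eqref{fluid}, we obtain
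\eqref{one}.
\end{proof}

\begin{proof}[Proof of Proposition \ref{P31}]
(i) Let $\ep\le1$ and $L_0\sqrt\ep<\delta$. Take $K,c,C$ from Lemma \ref{key},
with $m=s$ and with $M$ as in \eqref{ball}, and put
\[
\Gamma=\langle\D^\ep\Z_n,\Lambda\Z_n\rangle_s
=\|(N_n,\V_n)\|_s^2+K\big(\ep\|\F_n\|_s^2+\|\G_n\|_s^2\big).
\]
Pair \eqref{gal} with $2\Lambda\Z_n$ in $H^s$. The projection drops out, because
$P_n\Lambda\Z_n=\Lambda\Z_n$. By \eqref{ball}, the lemma applies to
$\W=\W^0+\Z_n$ and $\bar\W=\W^0$ on the whole interval of existence. Therefore
\begin{align*}
\frac{\dif\Gamma}{\dif t}+c\|\nabla\V_n\|_s^2+\|\F_n\|_s^2
&\le C\Gamma-2K\ep\langle\p_t\bE^0,\F_n\rangle_s\\
&\le C\Gamma+\frac12\|\F_n\|_s^2+2K^2\ep^2\|\p_t\bE^0\|_s^2.
\end{align*}
By \eqref{data}, $\Gamma(0)\le KL_0^2\ep^2$. Gronwall's inequality now yields
\begin{multline*}
\Gamma(t)+\int_0^t\Big(c\|\nabla\V_n\|_s^2+\frac12\|\F_n\|_s^2\Big)\dif\tau\\
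\le e^{CT_0}\Big(KL_0^2+2K^2\int_0^{T_0}\|\p_t\bE^0\|_s^2\,\dif\tau\Big)\ep^2.
\end{multline*}
The last integral is finite by Lemma \ref{reg}. So \eqref{unif} holds on the
interval of existence, with a constant $M_1\ge L_0^2$ independent of $n$ and
$\ep$. In particular $\|\Z_n(t)\|_s^2\le M_1\ep$. Choose
\[
\ep_0=\min\{1,\delta^2/(4M_1)\}.
\]
For $\ep\le\ep_0$ we have $L_0\sqrt\ep<\delta$, as was assumed, and
$\|\Z_n(t)\|_s\le\delta/2$. The solution thus stays away from the boundary of the
ball, and so it exists on $[0,T_0]$.

(ii) The two solutions stay in $\OO^4_{M'}$ for some $M'$. By \eqref{sys} and
\eqref{Alip}, their difference $\Z$ lies in $C([0,T_0];H^4)\cap C^1([0,T_0];H^2)$.
Take $\Lambda$ from Lemma \ref{key} with $m=3$ and $M=M'$. By \eqref{dual}, the
function $\Gamma=\langle\D^\ep\Z,\Lambda\Z\rangle_3$ is $C^1$, and \eqref{one}
gives
\[
\frac{\dif\Gamma}{\dif t}=2\langle\D^\ep\p_t\Z,\Lambda\Z\rangle_3\le C\Gamma.
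\]
Since $\Gamma(0)=0$, we conclude that $\Z=0$.
\end{proof}

\end{document}
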